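\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newcommand{\ku}{{\Bbbk}}
\newcommand{\ot}{\otimes}
\newcommand{\Mo}{{\mathcal M}}
\newcommand{\ca}{{\mathcal C}}
\newcommand{\Do}{{\mathcal D}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Xc}{{\mathcal X}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\St}{\operatorname{Stab}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\op}{{\rm op}}
\newcommand{\wD}{{\widehat D}}
\newcommand{\oK}{{\overline K}}

\theoremstyle{plain}
\numberwithin{equation}{section}
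\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

\def\pf{\begin{proof}}
\def\epf{\end{proof}}

\begin{document}

\title[Parameters of dynamical twists]{The number of parameters of dynamical twists and module categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a finite-dimensional Hopf algebra in characteristic zero whose coradical is a Hopf subalgebra, and let $b$ be the number of prime factors of the index of the coradical. We prove that the indecomposable exact module categories over $\Rep(H)$, and the dynamical twists for $H$ over any base, depend on at most $(b^3+5b)/6$ parameters. For $b=0$ this is Ocneanu rigidity. The bound is attained for $b=1,2$, and $b(b+1)/2$ parameters occur for every $b$. The same bound holds for all finite tensor categories obtained from $\Rep(H)$ by Morita equivalences and group extensions.
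\end{abstract}

\maketitle

\section{Introduction}

Dynamical twists go back to Babelon \cite{B}. They are Drinfeld twists for a Hopf algebra $H$ that are allowed to depend on a character of an Abelian group $A$ of group-like elements. Each of them produces a weak Hopf algebra and, when $H$ is quasitriangular, a solution of the quantum dynamical Yang-Baxter equation \cite{EN2}. Etingof and Nikshych \cite{EN1} described the dynamical twists in group algebras. Mombelli \cite{M1} extended their description to every finite-dimensional $H$, in terms of semisimple comodule algebras. This made the problem a part of the classification of exact module categories over $\Rep(H)$, proposed in \cite{EO}.

\medbreak

These descriptions do not tell how large the answer is. When $H$ is semisimple it is finite, by Ocneanu rigidity \cite{ENO}; see \cite{AGP} for a recent local form of this principle. Otherwise continuous families appear. Their infinitesimal theory is studied in \cite{GHS}, and Meir \cite{Me} showed that the classes of ordinary twists form an affine variety. Explicit lists are known for Taft algebras and finite supergroups \cite{EO}, for $u_q(\mathfrak{sl}_2)$ \cite{M2,NSS}, for quantum linear spaces \cite{M3} and for some pointed Hopf algebras over $\mathbb S_3$ and $\mathbb S_4$ \cite{GM}. A twist has $(\dim H)^2$ coordinates, yet these lists involve very few parameters. We are not aware of a general result that accounts for this.

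\medbreak

We prove such a result here. Suppose that the coradical $H_0$ of $H$ is a Hopf subalgebra, and let $b$ be the number of prime factors of $\dim H/\dim H_0$, counted with multiplicity. Our main result, Theorem \ref{main}, says that the indecomposable exact module categories over $\Rep(H)$ depend on at most
$$\frac{b^3+5b}{6}$$
parameters. The same then holds for the dynamical twists, whatever the base. This number depends neither on $H_0$ nor on the size of the primes, and it is $O((\log\dim H)^3)$. The theorem covers all pointed Hopf algebras, over Abelian or non-Abelian groups, and uses no information on Nichols algebras. It extends to Hopf algebras with the Chevalley property, and to all categories obtained from these by Morita equivalences and group extensions.

Two questions are left open. We have no bound for an arbitrary finite-dimensional Hopf algebra. Also, the largest number of parameters that we can exhibit is $b(b+1)/2$, which agrees with our bound only for $b\leq 2$.

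\medbreak

We start from the lifting method of \cite{M2}, where a comodule algebra is compared with its associated graded algebra. The liftings of a given graded algebra form a cone, which we stratify by the dimension of the Jacobson radical. Skryabin's freeness theorem \cite{S} shows that a chain of strata has at most $b$ steps. To bound each step we pass to the Yan-Zhu stabilizer, whose structure constants have the opposite weights. On a large subcone of a stratum they would give regular functions of negative weight, and Hartogs' theorem forbids this. The use of both ends of a one-parameter orbit is suggested by \cite{BB}.

\medbreak

Section \ref{prel} collects the tools and makes precise what we mean by the number of parameters. In section \ref{graded} we embed module algebras into coinduced algebras, bound the families of subalgebras of the latter, and relate the radical of a comodule algebra to its stabilizer. Section \ref{count} contains the geometric argument, and the main result is in subsection \ref{main0}. Section \ref{examples} gives examples and the lower bound.

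\section{Preliminaries}\label{prel}

\subsection{Notation}
We work over an algebraically closed field $\ku$ of characteristic $0$. Algebras, Hopf algebras and modules are finite-dimensional. Varieties are reduced, but may be reducible. The Jacobson radical of an algebra $R$ is $\rad R$. For a positive integer $n$, we write $\Omega(n)$ for the number of its prime factors, counted with multiplicity.

A module or comodule algebra over a Hopf algebra $H$ is \emph{$H$-simple} if it has no non-trivial (co)stable two-sided ideal. It is \emph{right simple} if it has no non-trivial (co)stable right ideal. A left $H$-comodule algebra is the same thing as a left module algebra over $(H^*)^{\op}$, so results on one kind of algebra apply to the other.

\begin{teo}[\cite{S}, see {\cite[\S 1.2]{AM}}]\label{skryabin}
Let $R$ be an $H$-simple comodule algebra and let $M\in{}^H\Mo_R$ be a relative Hopf module. Then $M^n$ is a free $R$-module for some $n\geq1$. \qed
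\end{teo}

\begin{lema}\label{index}
Let $R\to R'$ be an algebra map such that $(R')^n$ is a free right $R$-module for some $n\geq 1$. Then $\dim R$ divides $\dim R'$. In particular this holds for a map of (co)module algebras when $R$ is $H$-simple.
\end{lema}
\pf The exact functor $R'\ot_R-$ on left $R$-modules multiplies dimensions by $\dim R'/\dim R$. This rational number is therefore an eigenvalue of an integer matrix. \epf

For an algebra $S$, let $\tau(s)$ be the trace of left multiplication by $s\in S$. The kernel of the form $\tau(ss')$ is $\rad S$. The next argument is due to Linchenko \cite{L}.

\begin{lema}\label{trace}
Let $S$ be a module algebra over a semisimple Hopf algebra $L_0$. The orthogonal of a stable subspace with respect to $\tau(ss')$ is stable. In particular $\rad S$ is stable.
\end{lema}
\pf Left multiplication by $h\cdot s$ is the operator $y\mapsto h_{(1)}\cdot(s(\Ss(h_{(2)})\cdot y))$. Since $\Ss^2=\id$, we get $\tau(h\cdot s)=\varepsilon(h)\tau(s)$. Hence $\tau(s'(h\cdot s))=\tau((\Ss^{-1}(h)\cdot s')s)$. \epf

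We use Ocneanu rigidity in the following form.

\begin{lema}\label{ocneanu}
Let $L_0$ be a semisimple Hopf algebra.
\begin{enumerate}
\item There are finitely many right simple $L_0$-module algebras $D$ up to isomorphism. Each of them is semisimple and has a finite automorphism group, and the $D$-bimodules in $\Rep(L_0)$ form a fusion category.
\item In a bundle of right simple $L_0$-module algebras over an irreducible variety $X$, all fibers are isomorphic to one algebra $D$. The isomorphisms from $D$ to the fibers form a finite \'etale cover of $X$.
\end{enumerate}
\end{lema}
\pf (1) By Lemma \ref{trace}, $D$ is semisimple. So $\Rep(L_0)_D$ is an indecomposable semisimple module category, and $D$ is the internal End of one of its simple objects. There are finitely many such module categories, and their duals are fusion categories; see \cite{ENO} and \cite[Chapter 9]{EGNO}. The invariants of $D$ are the scalars. Hence twisting the regular bimodule by an automorphism embeds $\Aut(D)$ in the finite group of invertible bimodules.

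(2) Locally on $X$ the bundle is given by a morphism to the variety of module algebra structures on a fixed $L_0$-module $M$. The right simple structures form finitely many orbits of $G=\Aut_{L_0}(M)$. These orbits all have dimension $\dim G$, so none lies in the closure of another. The morphism thus lands in a single orbit, and our cover is the pull-back of $G\to G/\Aut(D)$. \epf

\subsection{Module categories and parameters}
We refer to \cite{EO,EGNO} for exact module categories and Morita equivalence. If $K$ is an $H$-simple left $H$-comodule algebra, the category ${}_K\Mo$ of left $K$-modules is an indecomposable exact module category over $\Rep(H)$. Conversely, every indecomposable exact module category has this form with $K$ right simple and $K^{\operatorname{co}H}=\ku$ \cite[Theorem 3.3]{AM}.

\begin{defi}\label{param}
A class of structures over $\ku$ \emph{depends on at most $m$ parameters} if the following holds for every algebraically closed field $F\supseteq\ku$. Each structure of the class over $F$ is equivalent to one defined over an algebraically closed subfield $F_0\supseteq\ku$ of transcendence degree at most $m$. For a finite tensor category $\ca$, we denote by $\mu(\ca)$ the least such $m$ for the class of indecomposable exact module categories over $\ca$.
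\end{defi}

The correspondence between the module categories of two Morita equivalent tensor categories commutes with extension of scalars. Thus $\mu$ is a Morita invariant. The next lemma gives the geometric meaning of the definition.

\begin{lema}\label{slice}
Let a connected algebraic group $G$ act on a variety $X$. The points of $X$, up to $G$, depend on at most $m$ parameters if and only if some constructible subset $T\subseteq X$ of dimension at most $m$ meets every orbit. If all stabilizers are finite, this holds with $m=\dim X-\dim G$.
\end{lema}
\pf An equality $GT=X$ persists over $F$, which gives one implication. For the other, let $Y\subseteq X$ be closed and irreducible. Its generic point is conjugate to a point whose closure $T_1$ has dimension at most $m$. Then $GT_1$ contains a dense open subset of $Y$, and we conclude by Noetherian induction.

If the stabilizers are finite, let $Y$ be closed, irreducible and $G$-stable. Take for $T_1\subseteq Y$ a subvariety of codimension $\dim G$ that is transversal to the orbit of a smooth point. Then $GT_1$ is dense in $Y$, and Noetherian induction applies again. \epf

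\subsection{Yan-Zhu stabilizers}
Let $K$ be a left $H$-comodule algebra and let $V,W$ be $K$-modules. We realize the stabilizer $\St_K(V,W)$ of \cite{YZ,AM} as $\Hom_K(H\ot V,W)$. This is the space of linear maps $s:H\to\Hom(V,W)$ such that
\begin{equation}\label{stab}
s(k_{(-1)}h)\circ k_{(0)}=k\circ s(h),\qquad k\in K,\ h\in H,
\end{equation}
with the action $(h\cdot s)(h')=s(h'h)$. It is the internal Hom of ${}_K\Mo$. The product of $\St_K(V)=\St_K(V,V)$ is convolution.

\begin{prop}[\cite{AM}]\label{stabprop}
Let $K$ be $H$-simple. Then
\begin{equation}\label{dimstab}
\dim K\,\dim\St_K(V,W)=\dim V\,\dim W\,\dim H .
\end{equation}
If $V\neq0$ then ${}_K\Mo\simeq\Rep(H)_{\St_K(V)}$. If $V$ is simple then $\St_K(V)$ is right simple. \qed
\end{prop}

\subsection{The Loewy filtration}
Let $H_0\subseteq H_1\subseteq\dots$ be a Hopf algebra filtration of $H$ with $H_0$ a semisimple Hopf subalgebra. A comodule algebra $(K,\delta)$ is filtered by $K_n=\delta^{-1}(H_n\ot K)$, and $\gr K$ is a graded comodule algebra over $\gr H$. For the coradical filtration of $H$ this is the \emph{Loewy filtration}.

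\begin{prop}[{\cite[Section 4]{M2}}]\label{loewy}
The algebra $K$ is right simple if and only if the $H_0$-comodule algebra $K_0$ is right simple, if and only if $\gr K$ is right simple. \qed
\end{prop}

\section{Algebras over graded Hopf algebras}\label{graded}

In this section $L=\bigoplus_{n\geq0}L(n)$ is a graded Hopf algebra such that $L_0=L(0)$ is semisimple. We set
$$\mm=\bigoplus_{n>0}L(n),\qquad N=\dim L/\dim L_0,\qquad b=\Omega(N).$$
For an $L$-module $M$, let $M^{\mm}$ be the subspace killed by $\mm$. It is non-zero if $M\neq0$.

\subsection{The coinduced algebra}
Fix a right simple $L_0$-module algebra $D$, and let $\mm$ act on it by zero. Denote by $\Bc$ the category of $D$-bimodules in $\Rep(L)$, and by $\Bc_0$ the semisimple category of $D$-bimodules in $\Rep(L_0)$. Objects of $\Bc$ restrict to objects of $\Bc_0$. If $M\in\Bc$ then $M^\mm$ is a subobject of $M$.

Consider the $L$-module algebra
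$$\wD=\Hom_{L_0}(L,D),$$
with the convolution product and the action $(h\cdot f)(h')=f(h'h)$. It has dimension $N\dim D$. It is graded by $\wD(n)=\Hom_{L_0}(L(n),D)$. We have $L(i)\cdot\wD(n)\subseteq\wD(n-i)$ and $\wD^{\mm}=\wD(0)=D$. In particular $\wD\in\Bc$.

By a \emph{subalgebra} of $\wD$ we always mean an $L$-stable subalgebra that contains $D$. A subalgebra is right simple, because a non-zero stable right ideal must meet $D$. So by Lemma \ref{index} the index $[R':R]=\dim R'/\dim R$ of two subalgebras $R\subseteq R'$ is an integer.

For a subobject $W\subseteq\wD$, let $\ini(W)$ be the span of the top degree components of its elements. This is a graded subobject, isomorphic to $W$ in $\Bc_0$.

\medbreak

Let $S$ be any $L$-module algebra with $S^\mm=D$. The form $\tau(ss')$ of $S$ is non-degenerate on $D$, since $D$ is semisimple and acts faithfully on $S$. Thus $S=D\oplus D^\perp$. By Lemma \ref{trace}, the orthogonal projection $p:S\to D$ is a morphism in $\Bc_0$. Define
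\begin{equation}\label{iota}
\iota:S\to\wD,\qquad \iota(s)(h)=p(h\cdot s).
\end{equation}
For graded algebras, embeddings of this kind appear in \cite{M2,N}. Here $\iota$ need not be multiplicative, but it is canonical, and so it varies well in families.

\begin{lema}\label{embed}
\begin{enumerate}
\item The map $\iota$ is an injective morphism in $\Bc$ and is the identity on $D$. Moreover $\ini(\iota(S))$ is a subalgebra of $\wD$.
\item Let $S'=D\oplus I$ be an $L$-stable subalgebra of $S$, where $I$ is a nilpotent ideal of $S'$. Then $\iota$ is multiplicative on $S'$.
\end{enumerate}
\end{lema}
\pf (1) Clearly $\iota$ is $L$-linear and is the identity on $D$. It is $D$-bilinear because $p$ is and $L\cdot D\subseteq D$. Its kernel does not meet $S^\mm$, so it is zero.

Let $S_n$ be the subspace killed by all $L(i)$ with $i>n$. Then $s\in S_n$ if and only if $\iota(s)$ has degree at most $n$. Also $S_nS_m\subseteq S_{n+m}$ and $L(n)\cdot S_n\subseteq D$. Take $s\in S_n$, $s'\in S_m$ and $h\in L(n+m)$. Only the component of $\Delta(h)$ in $L(n)\ot L(m)$ contributes to $h\cdot(ss')$. Hence $\iota(ss')$ and $\iota(s)\iota(s')$ have the same component of degree $n+m$. So $\ini(\iota(S))$ is closed under products.

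(2) The elements of $DI$ are nilpotent, so $I\subseteq D^\perp$. Therefore $p$ is multiplicative on $S'$, and then so is $\iota$. \epf

\subsection{Families of subalgebras}
For a subobject $W$ with $D\subseteq W\subseteq\wD$ we set
$$P(W)=(\wD/W)^\mm\in\Bc_0 .$$
If $\Sigma\in\Bc_0$ is simple and $0\neq f\in\Hom(\Sigma,P(W))$, we denote by $W_f\supsetneq W$ the preimage of $f(\Sigma)$ in $\wD$. It is again a subobject.

\begin{lema}\label{socle}
If $\ini(W)$ is a subalgebra, then $\len P(W)\leq\Omega(\dim\wD/\dim W)$.
\end{lema}
\pf Let $W'$ be the preimage of $P(W)$, and put $R=\ini(W)$. From $\mm W'\subseteq W$ we get $\mm\ini(W')\subseteq R$. Moreover $\ini(W')/R\simeq P(W)$ in $\Bc_0$. So it is enough to bound the length $\ell$ of $P(R)$.

Write $P(R)$ as a direct sum of simple homogeneous objects, of degrees $d_1\geq\dots\geq d_\ell>0$. Lift them to subobjects $Y_i\subseteq\wD(d_i)$ in $\Bc_0$. The algebra $R_i$ generated by $R,Y_1,\dots,Y_i$ is $L$-stable, because $\mm Y_k\subseteq R$. A homogeneous product with a factor in $Y_k$, $k\leq i$, has degree at least $d_{i+1}$. Equality forces $d_k=d_{i+1}$ and all other factors to lie in $D$. Hence
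$$R_i(d_{i+1})=R(d_{i+1})+\sum_{k\leq i,\ d_k=d_{i+1}}Y_k ,$$
and this space does not contain $Y_{i+1}$. So $R\subsetneq R_1\subsetneq\dots\subsetneq R_\ell$ is a chain of subalgebras. All its indices are integers, whence $\ell\leq\Omega([\wD:R])$. \epf

\begin{lema}\label{incidence}
Let $x\mapsto W_x$ be a morphism from an irreducible variety $X$ to a Grassmannian of $\wD$. Assume that each $W_x$ is a subobject with $\len P(W_x)\leq j$, and that it properly contains a fixed subobject $R\supseteq D$. Then there is a simple $\Sigma\in\Bc_0$ with the following property. If $\Pp$ is the projective space of $\Hom(\Sigma,P(R))$, the closed set
$$\Gamma=\{(x,f)\in X\times\Pp:\ R_f\subseteq W_x\}$$
has an irreducible component $\Gamma_0$ such that all non-empty fibers of $\Gamma_0\to\Pp$ have dimension at least $\dim X-j$.
\end{lema}
\pf We have $(W_x/R)^\mm\neq0$ for all $x$. So $X$ is the union of the images of the sets $\Gamma$ attached to the finitely many simple objects $\Sigma$. These images are closed, so one of them is $X$, and we choose that $\Sigma$.

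The fiber of $\Gamma$ over $x$ is the projective space of $\Hom(\Sigma,(W_x/R)^\mm)$. It has codimension at most $j$ in $\Pp$, because of the exact sequence
$$0\to(W_x/R)^\mm\to P(R)\to P(W_x).$$
Hence $\dim\Gamma\geq\dim X+\dim\Pp-j$. Take for $\Gamma_0$ a component of maximal dimension. \epf

\begin{prop}\label{subalg}
Let $r$ be a divisor of $N$ and $a=\Omega(r)$. The subalgebras $W\subseteq\wD$ with $[W:D]=r$ form a projective variety of dimension at most $a(b-a)$.
\end{prop}
\pf Let $X$ be an irreducible closed set of such subalgebras, all of which contain a subalgebra $R$. We show that $\dim X\leq(b-a)\,\Omega([W:R])$, by induction on $\Omega([W:R])$. The case $R=D$ is the proposition.

If $[W:R]=1$ then $X$ is a point. Otherwise Lemmas \ref{socle} and \ref{incidence} give an element $f$ and an irreducible closed subset $X'\subseteq X$ of codimension at most $b-a$ whose members contain $R_f$. They also contain the subalgebra generated by $R_f$, and the induction hypothesis applies to $X'$. \epf

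\subsection{The radical of a comodule algebra}\label{radical}
In this subsection $H=L$, and $K$ is a right simple left $H$-comodule algebra. The grading of $H$ defines a filtration $K_n$, and $K_0$ is semisimple by Proposition \ref{loewy} and Lemma \ref{ocneanu}. The projection $H\to H_0$ makes $K$ an $H_0$-comodule algebra. By Lemma \ref{trace} the same is true of $\oK=K/\rad K$. Put
$$r(K)=\frac{\dim K}{\dim K_0},\qquad q(K)=\frac{\dim K}{\dim\oK}.$$
We call $K$ \emph{split} if $K=K_0\oplus\rad K$. Since $K_0\cap\rad K=0$, this means that $q(K)=r(K)$. Graded algebras such as $\gr K$ are split.

\begin{prop}\label{level}
Let $V$ be a simple $K$-module, $S=\St_K(V)$ and $D=S^\mm$.
\begin{enumerate}
\item The algebra $\oK$ is $H_0$-simple, $D$ is right simple, and
$$\dim D=\frac{(\dim V)^2\dim H_0}{\dim\oK},\qquad \frac{\dim\wD}{\dim S}=q(K).$$
\item The numbers $q(K)$ and $r(K)$ are integers, $q(K)$ divides $r(K)$, and $r(K)$ divides $N$.
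\item If $S$ is the direct sum of $D$ and a nilpotent ideal, then $K$ is split.
\end{enumerate}
\end{prop}
\pf (1) Let $V',V''$ be simple $K$-modules. By \eqref{dimstab}, $V''$ is a quotient of $H\ot V'$. So it is a composition factor of $Y\ot V'$ for some simple $H$-module $Y$, and $Y$ is an $H_0$-module. A proper costable ideal of $\oK$ kills some $V'$. It then kills every such $Y\ot V'$, hence every $V''$, and so it is zero.

An element of $S$ lies in $D$ exactly when it vanishes on $\mm$. By \eqref{stab}, $D$ is then the stabilizer $\St_{\oK}(V)$ computed over $H_0$. The remaining assertions follow from Proposition \ref{stabprop}.

(2) By Lemma \ref{embed} (1), $\dim S$ is the dimension of a subalgebra of $\wD$. So $q(K)$ is an integer. The same lemma, applied to the module algebra $K$ over $(H^*)^{\op}$, shows that $r(K)$ is an integer dividing $N$. Finally, Lemma \ref{index} applied to $K_0\to\oK$ shows that $r(K)/q(K)$ is an integer.

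(3) Let $S_0$ be the stabilizer $\St_{K_0}(V)$ computed over $H_0$. We claim that restriction to $H_0$ maps $S$ onto $S_0$. Let $V^\circ$ be the space $V$ on which $\gr K$ acts through its projection to $K_0$. For $0\neq s\in S$, let $n$ be least such that $s$ does not vanish on $H(n)$. Let $s^\circ$ be the map that agrees with $s$ on $H(n)$ and vanishes in the other degrees.

Apply \eqref{stab} to $k\in K_i$ and $h\in H(n-i)$. On the left only the component of $\delta(k)$ in $H(i)\ot K_0$ contributes. The right side is zero if $i>0$. This says precisely that $s^\circ\in\St_{\gr K}(V^\circ)$. The maps $s^\circ$ span a space of dimension $\dim S$, so by \eqref{dimstab} they span $\St_{\gr K}(V^\circ)$. The degree zero part of this stabilizer is $S_0$, and the claim follows.

The category $\Rep(H_0)_{S_0}\simeq{}_{K_0}\Mo$ is semisimple. So the stable right ideal $\rad S_0$ is a direct summand of $S_0$, and therefore is zero. Thus $S_0$ is a semisimple quotient algebra of $S$. Under the hypothesis of (3) we get $\dim S_0\leq\dim D$. By \eqref{dimstab} this reads $\dim\oK\leq\dim K_0$, and so $K$ is split. \epf

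\begin{prop}\label{special}
Let $\{K_z\}$ be a bundle of right simple $H$-comodule algebras over an irreducible variety $C$, and let $q$ be the least value of $q(K_z)$. Then $q(K_z)=q$ on a dense open set, and $q$ divides $q(K_z)$ for all $z$.
\end{prop}
\pf The first assertion holds because $\dim\oK_z$ is the rank of the trace form.

For the second, note that $(\rad K)^i/(\rad K)^{i+1}$ is a relative Hopf module over the $H_0$-simple algebra $\oK$. So by Theorem \ref{skryabin} we have
\begin{equation}\label{class}
[K]=q(K)\,[\oK]
\end{equation}
in the Grothendieck group of right $K$-modules.

Fix $z\in C$ and a subalgebra $R\simeq\oK_z$ of $K_z$. Since $R$ is separable, the scheme of pairs $(w,\phi)$, where $\phi:R\to K_w$ is an algebra map, is smooth over $C$. The connected component that contains the inclusion $R\subseteq K_z$ thus has open image in $C$. So there are $w$ with $q(K_w)=q$ and an algebra map $R\to K_w$ such that $K_w\simeq K_z$ as right $R$-modules. By \eqref{class} we get $q\,[\oK_w]=q(K_z)\,[R]$ as $R$-modules. Now Lemma \ref{index}, applied to $R\to\oK_w$, shows that $q(K_z)/q$ is an integer. \epf

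\section{Counting parameters}\label{count}

Until subsection \ref{main0}, $H$ is a Hopf algebra whose coradical $H_0$ is a Hopf subalgebra. Then $H_0$ is semisimple, by the Larson-Radford theorem. We keep the notation $N=\dim H/\dim H_0$ and $b=\Omega(N)$.

\subsection{Cones}
A \emph{cone} is a closed $\ku^\times$-stable subvariety of a vector space on which $\ku^\times$ acts linearly with positive weights. A function $u$ has \emph{weight} $d$ if $u(tx)=t^du(x)$.

\begin{lema}\label{hartogs}
Let $Z$ be a cone, and let $X$ be an irreducible $\ku^\times$-variety with a finite equivariant morphism to $Z\setminus\{0\}$. If $\dim X\geq2$, every regular function $u$ of negative weight on $X$ is zero.
\end{lema}
\pf We may assume that $X$ maps onto $Z\setminus\{0\}$. Let $\widetilde Z$ be the normalization of $Z$ in the function field of $X$. The normalization of $X$ is the complement of a finite set in $\widetilde Z$. By Hartogs' theorem $u$ extends to $\widetilde Z$, so it is integral over $\ku[Z]$. Take a homogeneous equation $u^n+c_1u^{n-1}+\dots+c_n=0$. The coefficients $c_i\in\ku[Z]$ have negative weights, so they vanish. \epf

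\subsection{The variety of comodule algebras}\label{variety}
Choose a vector space grading $H=\bigoplus H(n)$ that splits the coradical filtration and satisfies $\varepsilon(H(n))=0$ for $n>0$. It identifies $H$ with $\gr H$ as a vector space. Fix a right simple $H_0$-comodule algebra $B$ and a graded vector space $U=\bigoplus_{n\geq0}U(n)$ with $U(0)=B$.

Let $\Xc(H)$ be the set of $H$-comodule algebra structures on $U$ that extend the one on $B$ and whose Loewy filtration is the filtration by degree. The product and the coaction of such a structure do not raise the total degree. For structures that do not raise the degree, the condition on the Loewy filtration says that the components
$$\delta_n:U(n)\to H(n)\ot B$$
of the coaction are injective. Thus $\Xc(H)$ is a variety.

We write $K_z$ for the algebra given by $z\in\Xc(H)$. It is right simple, by Proposition \ref{loewy}. Every right simple $H$-comodule algebra arises in this way for some $B$ and $U$. If $\Xc(H)\neq\emptyset$, then $r=\dim U/\dim B$ is an integer dividing $N$, by Proposition \ref{level} (2) applied to $\gr K_z$.

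Let $\Gc$ be the connected group of filtered linear automorphisms of $U$ that are the identity on $B$. It acts on $\Xc(H)$ by transport of structure.

\begin{lema}\label{free}
The stabilizers of $\Gc$ on $\Xc(H)$ are trivial.
\end{lema}
\pf Let $\alpha\in\Gc$ be an automorphism of $K=K_z$. Since the maps $\delta_n$ are injective, $\gr\alpha=\id$. So $\partial=\log\alpha$ is a nilpotent colinear derivation that kills $B$. Suppose that $\partial\neq0$. Then $\partial(K)\cap B$ is a non-zero costable right ideal of $B$, and so $\partial(y)=1$ for some $y$. But then $\partial^n(y^n)=n!$ for all $n$, which contradicts the nilpotency of $\partial$. \epf

The degree preserving part of $z\in\Xc(H)$ is a graded $\gr H$-comodule algebra structure $\gr z$ on $U$. Let $\Xc(H)_v$ be the fiber of $z\mapsto\gr z$ over a graded structure $v$. It is a closed subvariety of the vector space of degree lowering components. Let $t\in\ku^\times$ multiply by $t^d$ the components that lower the degree by $d$. Then $\Xc(\gr H)_v$ is a cone, with vertex $v$.

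\begin{lema}\label{rees}
We have $\dim\Xc(H)_v\leq\dim\Xc(\gr H)_v$.
\end{lema}
\pf For $c\in\ku$, let $H^{[c]}$ be the bialgebra obtained from $H$ by multiplying by $c^d$ the components of its structure maps that lower the degree by $d$. The pairs $(z,c)$ such that $z$ is an $H^{[c]}$-comodule algebra structure with $\gr z=v$ form a cone, where $c$ has weight $1$. An irreducible component of $\Xc(H)_v\times\{1\}$ of dimension $e$ spans a subcone of dimension $e+1$. This subcone meets the hyperplane $c=0$ in dimension at least $e$. \epf

\subsection{Liftings with radical of constant dimension}
This subsection contains the key estimate.

\begin{prop}\label{key}
Assume that $H=\gr H$, and let $Z\subseteq\Xc(H)_v$ be an irreducible subcone. Suppose that the algebras $K_z$, $z\in Z\setminus\{0\}$, are not split and have the same invariant $q(K_z)=q$. If $j=\Omega(q)$, then
$$\dim Z\leq1+j(b-j).$$
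\end{prop}
\pf We may assume that $Z\neq\{0\}$.

\medbreak
\emph{Step 1: a family of stabilizers.} The trace form has constant rank on $Z\setminus\{0\}$. So the $\oK_z$ form a bundle of semisimple algebras. The pairs $x=(z,e)$, where $e$ is a primitive central idempotent of $\oK_z$, form a finite \'etale cover of $Z\setminus\{0\}$. We restrict to an irreducible component of this cover.

We have $\oK_ze=\End(V_x)$ for a simple $K_z$-module $V_x$. Equation \eqref{stab} defines $S_x=\St_{K_z}(V_x)$ as a subspace of $\Hom(H,\oK_ze)$. By \eqref{dimstab} and Proposition \ref{level} (1), the dimensions of $S_x$ and $S_x^\mm$ are constant. So these spaces form bundles of algebras. By Lemma \ref{ocneanu} (2), there is a right simple algebra $D$ such that the isomorphisms $D\to S_x^\mm$ form a further finite \'etale cover. Let $X$ be an irreducible component of it. Then $X$ is finite over $Z\setminus\{0\}$ and $\dim X=\dim Z$. On $X$ we identify $S_x^\mm$ with $D$.

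The maps $\iota_x:S_x\to\wD$ of \eqref{iota} depend regularly on $x\in X$. So $x\mapsto W_x=\iota_x(S_x)$ is a morphism to a Grassmannian. By Proposition \ref{level} (1) and Lemmas \ref{embed} and \ref{socle},
\begin{equation}\label{numbers}
\len P(W_x)\leq j,\qquad \Omega(\dim W_x/\dim D)=b-j .
\end{equation}

\medbreak
\emph{Step 2: weights.} Let $\theta_t$ and $\varphi_t$ act by $t^{-n}$ on $H(n)$ and on $U(n)$ respectively. Then $\theta_t$ is a Hopf algebra automorphism. The map $\varphi_t:K_z\to K_{tz}$ is an algebra isomorphism, and $\delta\varphi_t=(\theta_t\ot\varphi_t)\delta$. This lifts the action of $\ku^\times$ to the first cover.

The formula $\Phi_t(s)=\varphi_t\circ s\circ\theta_t^{-1}$ defines algebra isomorphisms $\Phi_t:S_x\to S_{tx}$, and $\Phi_t(h\cdot s)=\theta_t(h)\cdot\Phi_t(s)$. In particular $\Phi_t$ is $H_0$-linear. So the action lifts to $X$, in such a way that $\Phi_t$ is the identity on $D$. Since $\Phi_t$ preserves $\tau$, it commutes with the projections $p$. Therefore
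\begin{equation}\label{equiv}
\iota_{tx}\circ\Phi_t=\psi_t\circ\iota_x,\qquad\text{where }\psi_t=t^n\text{ on }\wD(n).
\end{equation}
In particular $W_{tx}=\psi_t(W_x)$.

\medbreak
\emph{Step 3: a closure property.} Let $X'\subseteq X$ be irreducible, closed and $\ku^\times$-stable, with $\dim X'\geq2$. Let $Y\supseteq D$ be a graded subobject of $\wD$ that is contained in $W_x$ for all $x\in X'$. We claim that for $x\in X'$ the space $W_x$ contains the subalgebra generated by $Y$, and that $W_x\neq Y$.

Let $y_1,\dots,y_k\in Y$ be homogeneous of positive degrees $n_1,\dots,n_k$, with $k\geq1$. Consider the regular function
$$u(x)=\tau\big(\iota_x^{-1}(y_1)\cdots\iota_x^{-1}(y_k)\big)$$
on $X'$. By \eqref{equiv} we have $\Phi_t(\iota_x^{-1}(y_i))=t^{n_i}\iota_{tx}^{-1}(y_i)$. So $u$ has weight $-\sum n_i$, and $u=0$ by Lemma \ref{hartogs}.

Let $I\subseteq S_x$ be the span of all these products. It is a $D$-bimodule, it is closed under multiplication, and $\tau(I)=0$. Hence all elements of $I$ are nilpotent, and so $I$ is nilpotent. The algebra generated by $\iota_x^{-1}(Y)$ is $H$-stable and equals $D\oplus I$. By Lemma \ref{embed} (2), $\iota_x$ is multiplicative on it. This proves the first assertion. If $W_x=Y$ then $S_x=D\oplus I$. Then $K_z$ is split by Proposition \ref{level} (3), contrary to the hypothesis.

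\medbreak
\emph{Step 4: induction.} Let $X'\subseteq X$ be irreducible, closed and $\ku^\times$-stable. Let $R$ be a graded subalgebra contained in $W_x$ for all $x\in X'$. Then $R\subseteq\ini(W_x)$, so $c(R)=\Omega(\dim W_x/\dim R)$ is defined. We prove by induction on $c(R)$ that
\begin{equation}\label{induction}
\dim X'\leq1+j\,c(R).
\end{equation}
By \eqref{numbers}, the case $X'=X$, $R=D$ is the proposition.

We may assume that $\dim X'\geq2$. By Step 3, $R\neq W_x$ and so $c(R)\geq1$. Let $\Gamma_0\subseteq X'\times\Pp$ be given by Lemma \ref{incidence}. The group $\ku^\times$ acts on $\Pp$ through $\psi_t$, and $\Gamma_0$ is stable. There are two cases.

Suppose first that the image of $\Gamma_0$ in $\Pp$ contains a fixed point $f$. Then $R_f$ is graded. The fiber over $f$ has an irreducible component $X''\subseteq X'$, closed and stable, with $\dim X''\geq\dim X'-j$. If $\dim X''\leq1$ then \eqref{induction} holds. Otherwise, by Step 3, the graded subalgebra $R'$ generated by $R_f$ lies in $W_x$ for all $x\in X''$. Since $c(R')<c(R)$, the induction hypothesis for $X''$ gives \eqref{induction}.

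Suppose now that the image contains no fixed point, and let $O$ be an orbit in it. The boundary of $O$ consists of fixed points. So the preimage $\Gamma_O$ of $O$ in $\Gamma_0$ is closed in $X'\times\Pp$. It is also closed in $X'\times O$. Hence $\Gamma_O\to X'$ is proper and affine, that is, finite. The orbit $O$ carries an invertible function of negative weight, so $\dim\Gamma_O\leq1$ by Lemma \ref{hartogs}. The fibers of the equivariant map $\Gamma_O\to O$ are therefore finite. It follows that $\dim X'\leq j$. \epf

\begin{prop}\label{total}
We have $\dim\Xc(H)\leq\dim\Gc+(b^3+5b)/6$.
\end{prop}
\pf Let $a=\Omega(r)$. Let $\Xc^{s}\subseteq\Xc(\gr H)$ be the set of split structures. It is closed, and it contains the vertices of all the cones $\Xc(\gr H)_v$.

We first bound $\dim\Xc^s$. Apply Lemma \ref{embed} with $L=((\gr H)^*)^{\op}$ and $D=B$. It shows that a split algebra is isomorphic to a subalgebra $W\subseteq\widehat B$ with $[W:B]=r$, by an isomorphism that is the identity on $B$. So every point of $\Xc^s$ is obtained by transport of structure along a filtered isomorphism $U\to W$ that is the identity on $B$. By Proposition \ref{subalg},
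\begin{equation}\label{splitdim}
\dim\Xc^s\leq\dim\Gc+a(b-a).
\end{equation}

Next let $C\subseteq\Xc(\gr H)_v$ be an irreducible subcone that is not contained in $\Xc^s$. Let $q$ be the generic value of $q(K_z)$ on $C$, and put $j=\Omega(q)$. Then $q$ is a proper divisor of $r$, so $j<a$. The locus $C'\subsetneq C$ where $q(K_z)\neq q$ is a closed subcone containing the vertex. Choose $\dim C'$ homogeneous polynomials whose only common zero on $C'$ is the vertex. A component $Z$ of their zero set in $C$ has dimension at least $\dim C-\dim C'$, and Proposition \ref{key} applies to it. Hence
$$\dim C\leq\dim C'+1+j(b-j).$$
Replace $C$ by a component of $C'$ of maximal dimension. By Proposition \ref{special} this strictly increases $j$. We repeat until we reach $\Xc^s$. Together with Lemma \ref{rees}, this gives
$$\dim\Xc(H)_v\leq\dim\big(\Xc^s\cap\Xc(\gr H)_v\big)+\sum_{j=0}^{a-1}\big(1+j(b-j)\big)$$
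for every graded structure $v$.

The corresponding inequality between $\dim\Xc(H)$ and $\dim\Xc^s$ follows from the theorem on the dimension of fibers. Using \eqref{splitdim} we obtain
\begin{align*}
\dim\Xc(H)-\dim\Gc&\leq a(b-a)+\sum_{j=0}^{a-1}\big(1+j(b-j)\big)\\
&\leq\sum_{j=0}^{b-1}\big(1+j(b-j)\big)=\frac{b^3+5b}6.\qedhere
\end{align*}
\epf

\subsection{Main result}\label{main0}

\begin{teo}\label{main}
Let $H$ be a finite-dimensional Hopf algebra. Assume that the coradical of $H$, or that of $H^*$, is a Hopf subalgebra. Let $N$ be its index and $b=\Omega(N)$. Then
$$\mu(\Rep(H))\leq\frac{b^3+5b}6 .$$
In the first case, the right simple $H$-comodule algebras depend on at most this number of parameters up to isomorphism.
\end{teo}
\pf Suppose that $H_0$ is a Hopf subalgebra of $H$. Let $K$ be a right simple comodule algebra over an algebraically closed field $F\supseteq\ku$. Right simplicity is an open condition, so the finite list of Lemma \ref{ocneanu} (1) remains complete over $F$. Hence $K_0\simeq B\ot F$ for some $B$ defined over $\ku$, and $K$ is given by an $F$-point of one of the varieties $\Xc(H)$. By Proposition \ref{total} and Lemmas \ref{free} and \ref{slice}, $K$ is isomorphic to an algebra defined over a subfield of transcendence degree at most $(b^3+5b)/6$. Every indecomposable exact module category over $F$ has the form ${}_K\Mo$ for such a $K$, so the bound on $\mu$ follows.

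The second case follows from the first, because $\Rep(H)$ and $\Rep(H^*)$ are Morita equivalent. \epf

The bound also passes to group extensions. The argument is the Clifford theory of \cite{G,MM}, with attention to the field of definition.

\begin{prop}\label{extension}
Let $\ca=\bigoplus_{g\in G}\ca_g$ be a finite tensor category faithfully graded by a finite group. Then $\mu(\ca)\leq\mu(\ca_e)$.
\end{prop}
\pf Let $\Mo$ be an indecomposable exact module category over $\ca_F$. Its restriction to $(\ca_e)_F$ is exact. An indecomposable summand of the restriction is defined over an algebraically closed subfield $F_0$ of transcendence degree at most $\mu(\ca_e)$. Choose a simple object of this summand, and let $E=\bigoplus E_g$ be its internal End in $\ca_F$. Then $\Mo\simeq(\ca_F)_E$, and the algebra $T=E_e$ is defined over $F_0$. It is enough to show that $E$ is defined over $F_0$.

The $T$-modules in $\ca_{F_0}$ form an exact module category \cite{MM,GJS}. So the $T$-bimodules form a $G$-graded finite tensor category $\Do$ over $F_0$. Now $E$ is an algebra in $\Do_F$ with $E_e=\mathbf 1$, and it is a simple object of the exact module category $(\Do_F)_E$.

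Let $Y\subseteq E_g$ be simple. We claim that the $E$-module $Y\ot E$ is simple. Let $Z\subseteq Y\ot E$ be a non-zero submodule, and let $P$ be the projective cover of $\mathbf1$. The module $P\ot Z$ is injective, so it is a direct summand of $P\ot Y\ot E$. Therefore $Z$ is the image of a morphism $P\ot Y\ot E\to Y\ot E$. By comparing degrees,
$$\Hom_E(P\ot Y\ot E,Y\ot E)=\Hom(P\ot Y,Y\ot E)=\Hom(P\ot Y,Y).$$
So this morphism is $\phi\ot\id_E$ for some $\phi\neq0$. It is surjective, and the claim follows.

Thus the product $Y\ot E\to E$ is an isomorphism. It follows that $Y=E_g$ and that $E_g\ot E_h\simeq E_{gh}$ for all $h$. So the non-zero $E_g$ are invertible objects, indexed by a subgroup $G'$. These objects are defined over $F_0$. The algebra structures on their sum for which all these products are isomorphisms form a non-empty variety over $F_0$. Up to rescaling of the $E_g$, they form a torsor over $H^2(G',F^\times)=H^2(G',F_0^\times)$. Hence $E$ is defined over $F_0$. \epf

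\begin{cor}\label{closure}
Let $H$ and $b$ be as in Theorem \ref{main}. If $\ca$ is obtained from $\Rep(H)$ by finitely many Morita equivalences, group extensions and equivariantizations by finite groups, then $\mu(\ca)\leq(b^3+5b)/6$.
\end{cor}
\pf An equivariantization is Morita equivalent to a crossed product, which is a group extension. \epf

We now return to dynamical twists. Let $H$ be any Hopf algebra and $A$ an Abelian group of group-like elements. Let $P_\nu\in\ku A$ be the idempotent of the character $\nu\in\widehat A$. A dynamical twist is a counital map $J:\widehat A\to(H\ot H)^\times$ whose values commute with $a\ot a$ for all $a\in A$, and such that
$$\sum_{\nu\in\widehat A}(\Delta\ot\id)J(\lambda)\,\big(J(\lambda\nu^{-1})\ot P_\nu\big)=(\id\ot\Delta)J(\lambda)\,(1\ot J(\lambda)).$$
These maps form a variety, on which the connected group of gauge transformations acts.

By the main theorem of \cite{M1}, the gauge classes are in bijection with the classes of \emph{dynamical data} $(K,\{V_\lambda\}_{\lambda\in\widehat A})$. Here $K$ is a semisimple $H$-simple comodule algebra with trivial coinvariants, the $V_\lambda$ are its simple modules, and
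$$\St_K(V_\lambda,V_\nu)\simeq\Hom_{\ku A}(H,\ku_{\lambda\nu^{-1}})$$
as $H$-modules. Two data are equivalent if there is an equivalence of module categories that matches their simple modules.

\begin{cor}\label{dynamical}
Suppose that $\Rep(H)$ is one of the categories of Corollary \ref{closure}, for instance that $H$ is as in Theorem \ref{main}. For every base $A$, the variety of dynamical twists has a constructible subset of dimension at most $(b^3+5b)/6$ that meets every gauge equivalence class.
\end{cor}
\pf Let $J$ be a dynamical twist over $F$, with datum $(K,\{V_\lambda\})$. The module category ${}_K\Mo$ is defined over a subfield $F_0$ of transcendence degree at most $(b^3+5b)/6$. So it is given by a right simple comodule algebra $K'$ over $F_0$ with trivial coinvariants. This algebra is semisimple, and the $V_\lambda$ correspond to the extensions of its simple modules $V'_\lambda$.

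Stabilizers are internal Homs, so the required isomorphisms for the modules $V'_\lambda$ exist over $F$. By the Noether-Deuring theorem they exist over $F_0$. Thus $(K',\{V'_\lambda\})$ is a dynamical datum over $F_0$, and its twist is gauge equivalent to $J$. Now apply Lemma \ref{slice}. \epf

\section{Some examples}\label{examples}

\subsection{A lower bound}
Let $E(b)$ be the Hopf algebra generated by $g,x_1,\dots,x_b$, with
$$g^2=1,\quad gx_i=-x_ig,\quad x_ix_k=-x_kx_i,\quad \Delta(x_i)=x_i\ot1+g\ot x_i,$$
and $g$ group-like. It is pointed and self-dual, and its coradical has index $2^b$. For a symmetric $b\times b$ matrix $Q$, let $K_Q$ be the algebra generated by $e,y_1,\dots,y_b$, with
$$e^2=1,\qquad ey_i=-y_ie,\qquad y_iy_k+y_ky_i=2Q_{ik}.$$
The coaction $\delta(e)=g\ot e$, $\delta(y_i)=x_i\ot1+g\ot y_i$ makes $K_Q$ a Galois object \cite{PV}.

An isomorphism $K_Q\to K_{Q'}$ of comodule algebras must send $e$ to $\pm e$ and $y_i$ to $y_i+c_ie$. The relation $ey_i=-y_ie$ forces $c_i=0$, and so $Q=Q'$. Galois objects for $E(b)$ correspond to twists for $E(b)^*\simeq E(b)$, that is, to module categories of rank one. Therefore
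$$\frac{b(b+1)}2\leq\mu(\Rep(E(b)))\leq\frac{b^3+5b}6 .$$
For $b=1$ and $b=2$ the two sides agree. So Theorem \ref{main} and Corollary \ref{dynamical} are sharp in these cases.

\subsection{Pointed Hopf algebras and their relatives}
Let $H$ be pointed, with any group $G(H)$. If $\dim H/|G(H)|$ is prime, the exact module categories depend on at most one parameter. If it is a product of two primes, they depend on at most three. If $\gr H$ is the bosonization of the $12$-dimensional Fomin-Kirillov algebra, they depend on at most seven, however large the group is.

For the small quantum group $u_q(\mathfrak g)$ at a root of unity of prime order, $b$ is the number of roots of $\mathfrak g$. So the bound does not depend on the order of $q$.

By Corollary \ref{closure}, these bounds also hold for every Hopf algebra obtained from $H$ by duals, twists and cocycle deformations. Such a Hopf algebra need not satisfy the hypothesis of Theorem \ref{main}. The category $\Rep(D(H))$ is Morita equivalent to $\Rep(H\ot H^{\rm cop})$, so the Drinfeld double is covered with $2b$ in place of $b$.

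\begin{rmk}
We expect the optimal bound in Theorem \ref{main} to be $b(b+1)/2$. Our proof would give this if the estimate $1+j(b-j)$ of Proposition \ref{key} could be replaced by $1+j$. For the algebras $K_Q$, that proposition concerns cones of symmetric matrices of constant corank $j$, and for linear spaces of such matrices the bound $1+j$ is known \cite{IL}. It would also be interesting to know whether $\mu(\Rep(H))$ is bounded by a polynomial in $\Omega(\dim H)$ for every finite-dimensional Hopf algebra $H$.
\end{rmk}

\end{document}
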